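\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\real}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
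\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\title{$\QQ_p$-homotopy types without finiteness or nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Wang showed that the minimal model of the $\Qp$-cochain algebra of a nilpotent $p$-complete space of finite type computes its $\Qp$-homotopy groups and Whitehead products. We remove both hypotheses. To every connected $p$-complete or pro-$p$ space we attach a Sullivan algebra, twisted by the fundamental group, whose spaces of generators are $p$-adic Banach spaces or their duals. Its realization is the fiberwise rationalization of the space. It therefore computes the higher $\Qp$-homotopy groups, their Whitehead products and the action of the fundamental group. The model can be chosen minimal exactly when the torsion in each higher homotopy group is bounded.

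After isogenies are inverted, the construction is an equivalence of $\infty$-categories. Neither the topology nor the twisting can be omitted. As an application, we compute the $\Qp$-\'etale homotopy groups of any connected noetherian scheme from its completed cochains.
\end{abstract}

\maketitle

\section*{Introduction}

Sullivan's minimal models \cite{Su} extract the rational homotopy type of a space from its differential forms, provided that the space is nilpotent and of finite type. \'Etale homotopy types call for a $p$-adic version of this theory, which Deligne outlined in \cite[Section 5]{De}. Hu and Wang \cite{HW} recently developed one for $p$-complete spaces. Their main theorem \cite[Theorem 0.2]{HW} concerns a nilpotent $p$-complete space $X$ with topologically finitely generated homotopy groups. It identifies $\pi_n(X)\otimes\Qp$, for $n\geq2$, with the dual of the indecomposables of the minimal model of $S^*(X;\Zp)\otimes\Qp$, and the Whitehead product with the dual of the quadratic differential.

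These hypotheses already exclude very simple spaces. The pro-$p$ completion of $S^1\vee S^2$ has $\pi_2=\Zp[[T]]$, and a generator of $\pi_1$ acts by $1+T$. The space is not nilpotent, and its universal cover is not of finite type. This leads to the following question.

\begin{question}\label{q}
Do $\Qp$-valued cochains determine the $\Qp$-homotopy type of an arbitrary $p$-complete space? If so, which algebras occur?
\end{question}

We answer both parts. Two structures have to be retained: the $p$-adic topology of the cochains, and the action of the fundamental group on the universal cover.

\subsubsection*{\underline{Sullivan models of arbitrary $p$-complete spaces}}\,

Let $X$ be a connected $p$-complete space or a connected pro-$p$ space, with fundamental group $G$ and universal cover $\wt X$. We use the algebra $A(\wt X)$ of polynomial forms with bounded denominators, whose cohomology is $H^*(\wt X;\Zp)\otimes\Qp$. A \emph{Sullivan model} of $X$ is an equivariant continuous quasi-isomorphism
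\[
M=A(EG)\hot\hL V\longrightarrow A(\wt X).
\]
Here $\hL V$ is a completed free graded commutative algebra. Each $V^n$ is a representation of $G$ on a Banach space when $X$ is a pro-$p$ space, and on the dual of a Banach space when $X$ is a $p$-complete space. The continuous duals $\fg_{n-1}=(V^n)'$ form an $L_\infty$-algebra $\fg$, and $M$ is \emph{minimal} if $\fg$ has zero differential.

\begin{theorem}[Theorem \ref{main}]\label{intromain}
Let $X$ be any connected $p$-complete or pro-$p$ space.
\begin{enumerate}[leftmargin=0.3in]
\item $X$ has a Sullivan model $M$, unique up to homotopy equivalence. The map from $\wt X$ to the spatial realization of $M$ is a $G$-equivariant rationalization.
\item For $n\geq2$ there are natural isomorphisms $\pi_n(X)\otimes_{\Zp}\Qp\cong H_{n-1}(\fg)$, which carry Whitehead products to Lie brackets.
\item $M$ can be chosen minimal if and only if the torsion subgroup of $\pi_n(X)$ has finite exponent for each $n\geq2$. One can then take $V^n=\Hom(\pi_n(X),\Zp)[1/p]$, and $\pi_n(X)\otimes\Qp$ is the continuous dual of $V^n$.
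\end{enumerate}
If $X$ is nilpotent, items (1) and (2) also hold with $G$ trivial and $X$ in place of $\wt X$.
\end{theorem}

The last sentence contains the theorem of Hu and Wang (Remark \ref{recover}). Item (1) gives more than homotopy groups: it recovers the whole fiberwise rationalization of $X$.

The proof follows the Postnikov induction of Sullivan and Bousfield--Gugenheim \cite{BG}, as does \cite{HW}. Two points make it work without finiteness. The denominators in the cohomology of $K(\ZZ^r,n)$ are bounded in each degree independently of $r$, which allows layers of infinite rank. A layer with unbounded torsion does not disappear when $p$ is inverted, and we replace it by two torsion-free layers.

Topological algebras of forms were used over the real numbers by Brown and Szczarba \cite{BS}. Twisted Sullivan models appear in their work and in that of G\'omez-Tato, Halperin and Tanr\'e \cite{GHT}, for spaces whose universal cover has finite type. Quillen's Lie models \cite{Qu} need no finiteness, but they start from the discrete rational homotopy type and not from $p$-adic cochains. In characteristic $p$, Bachmann and Burklund \cite{BB} removed the finite type hypothesis from Mandell's theorem by using coalgebras. The filtration of forms by polynomial degree is borrowed from tame de Rham theory \cite{CP}.

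\subsubsection*{\underline{Classification up to isogeny}}\,

An \emph{isogeny} is a map over $BG$ that induces a rational equivalence of the $G$-covers. Hu and Wang realized every minimal algebra that is finite-dimensional in each degree by a space \cite[Theorem 2.5]{HW}. We realize all Sullivan algebras in our sense, together with their morphisms and higher homotopies.

\begin{theorem}[Theorem \ref{equiv}]
Fix a group $G$. Consider connected spaces with fundamental group $G$ and $p$-complete higher homotopy groups, as spaces over $BG$. Their $\infty$-category, with isogenies inverted, is anti-equivalent to the $\infty$-category of Sullivan algebras over $G$ with $V^1=0$. Likewise, nilpotent $p$-complete spaces up to isogeny are anti-equivalent to Sullivan algebras over the trivial group. The same holds for profinite spaces.
\end{theorem}

\subsubsection*{\underline{The limits of ordinary minimal models}}\,

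For simply-connected $X$, the ordinary minimal model is dual to $\pi_*(X)\otimes\Qp$ exactly when these groups are finite-dimensional (Proposition \ref{range}). Beyond that range, no construction from the abstract cochain algebra can succeed: two simply-connected $p$-complete spaces can have quasi-isomorphic algebras and different $\pi_2\otimes\Qp$ (Example \ref{extop}). For non-nilpotent spaces, even the topological algebra $A(X)$ is insufficient (Example \ref{excover}). This is why the fundamental group is an input of Theorem \ref{intromain}.

\subsubsection*{\underline{\'Etale homotopy groups}}\,

Corollary \ref{etale} computes the higher $\Qp$-\'etale homotopy groups of any connected noetherian scheme from the completed cochains of its tower of finite \'etale covers. The closest earlier result is due to Pridham \cite[Section 3]{Pr}. He recovers these groups from a pro-algebraic homotopy type when the fundamental group is algebraically good and the higher homotopy groups have finite rank. We need neither assumption.

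\subsubsection*{\underline{Organization of the paper}}\,

Section \ref{s1} constructs the models and proves Theorem \ref{intromain}. Section \ref{s2} contains the classification, the counterexamples and the application to schemes. The appendices supply the linear algebra and the homotopy theory of Sullivan algebras.

\subsection*{Terminology and Notation}

\begin{itemize}[leftmargin=0.25in]
\item We work in two settings at once. In setting (D), sets and groups are discrete, a \emph{space} is a simplicial set, and a \emph{$p$-complete module} is an Ext-$p$-complete abelian group \cite[Chapter VI]{BK}.
\item In setting (P), sets and groups are profinite, maps and cochains are continuous, a \emph{space} is a simplicial profinite set, and a \emph{$p$-complete module} is an abelian pro-$p$ group. We use Quick's model structure \cite{Qk}, which presents pro-objects in $\pi$-finite spaces \cite{BHH}. Its cofibrations are the injections, and the homotopy groups of a fibrant space are those of its underlying Kan complex. A space is called $p$-complete if these groups are pro-$p$.
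\item A \emph{lattice} is a torsion-free $p$-complete module. The category $\cV$ has objects $V=\Hom(P,\Zp)[1/p]$, where $P$ is a lattice. Its morphisms are the duals of maps of lattices, with $p$ inverted. The continuous dual of $V$ is $V'=P[1/p]$. Lattices with an action of a group $G$ give the category $\cV_G$, with morphisms $\Hom_G$. See Appendix \ref{aA}.
\item A CDGA is a commutative differential graded algebra in $\Ind(\cV_G)$, unless it is called \emph{ordinary}. Quasi-isomorphisms are tested on underlying vector spaces.
\item $N^*(Z;P)$ denotes normalized cochains. We put $N^*(Z)=N^*(Z;\Zp)[1/p]$ and, for a set $S$, $C(S)=\Map(S,\Zp)[1/p]$. These lie in $\cV$.
\item For a space $Z$ over $BG$, we write $\wt Z=Z\times_{BG}EG$.
\end{itemize}

\section{$\QQ_p$-homotopy Theory}\label{s1}

We first define the algebra of forms and its Sullivan models, and state the main theorem. We then find the model of a principal fibration whose fiber is an Eilenberg--MacLane space on a lattice. Finally, we show that every space under consideration is a tower of such fibrations.

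\subsection{Bounded Forms and Sullivan Models}\,

Let $\Omega_m$ be the algebra of polynomial forms on $\Delta^m$ over $\Qp$. Let $\Omega_m^{\leq q}$ be spanned by the monomials of total degree at most $q$ in $t_1,\dots,t_m,dt_1,\dots,dt_m$. If a form vanishes on all the faces $t_i=0$ with $i\geq1$, each of its monomials involves $t_i$ or $dt_i$ for every $i\geq 1$. Hence the simplicial vector space $\Omega_\bullet^{n,\leq q}$ of $n$-forms has a finite-dimensional normalized chain complex.

For any simplicial vector space $E$ with this property, let $E(Z)$ consist of the simplicial maps $Z\to E$ that are bounded on each $Z_m$. By the Dold--Kan correspondence, $E(Z)$ is the kernel of a morphism between finite sums of the $N^m(Z)$. So it belongs to $\cV$. The evaluations $E(Z)\to C(Z_m)\otimes E_m$ are morphisms of $\cV$, and hence so are the pointwise products $E_1(Z)\hot E_2(Z)\to(E_1\otimes E_2)(Z)$.

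\begin{definition}
The \textbf{algebra of bounded forms} on a space $Z$ is the CDGA $A(Z)$ whose degree $n$ part is the ind-object $\{\Omega_\bullet^{n,\leq q}(Z)\}_q$.
\end{definition}

In particular, $A(\Delta^m)=\Omega_m$. If $Z$ is a space over $BG$, then $A(\wt Z)$ is an algebra over $R:=A(EG)$ in $\Ind(\cV_G)$.

\begin{lemma}\label{derham}
\begin{enumerate}[leftmargin=0.3in]
\item There are natural chain maps $w:N^*(Z)\to A(Z)$ and $\int:A(Z)\to N^*(Z)$, and a natural homotopy $\sigma$, all in $\Ind(\cV)$, with $\int w=1$ and $1-w\int=d\sigma+\sigma d$.
\item The morphism $x_1\otimes\dots\otimes x_k\mapsto\int(wx_1\cdots wx_k)$ from $N^*(Z)^{\hot k}$ to $N^*(Z)$ is chain homotopic to the cup product.
\item For $Z$ over $BG$, the complex $A(\wt Z)$ is admissible (Definition \ref{adm}). Weak equivalences over $BG$ induce quasi-isomorphisms of these complexes.
\end{enumerate}
\end{lemma}

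\begin{proof}
\textbf{Item (1).} Whitney's forms, integration and Dupont's homotopy are simplicial linear maps between $\Omega_\bullet$ and $N^*(\Delta^\bullet)$ satisfying these identities \cite{Du,Ge}. Each $\Omega_\bullet^{n,\leq q}$ is generated by finitely many simplices, so $\sigma$ maps it into some $\Omega_\bullet^{\leq q'}$. Now apply $E\mapsto E(Z)$.

\textbf{Item (2).} Both morphisms are dual to natural chain maps $N_*(Z;\QQ)\to N_*(Z;\QQ)^{\otimes k}$, and these agree in degree zero. By acyclic models they are naturally homotopic. In each degree the homotopy is a fixed finite combination of simplicial operators, so its dual is a morphism of $\cV$.

\textbf{Item (3).} Since $\wt Z_m=G\times Z_m$, the object $C(\wt Z_m)$ is cofree, and $N^m(\wt Z)$ is a retract of it. So item (1) gives admissibility. A weak equivalence induces an isomorphism on the mod $p$ cohomology of the covers. It therefore induces a quasi-isomorphism on the $p$-adically complete torsion-free complexes $N^*(\wt Z;\Zp)$.
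\end{proof}

\begin{definition}\label{sull}
A \textbf{Sullivan algebra over $G$} is an $R$-algebra $M=R\hot\hL V$ with the following structure. We have $V=\bigoplus_{s\geq0}V_s$, where $V_s\in\cV_G$ is placed in degree $n_s\geq1$ and $n_s\to\infty$. The differential maps $V_s$ into
\[
M_s=R\hot\hL(V_0\oplus\dots\oplus V_{s-1}).
\]
Evaluating $R$ at the base vertex of $EG$ gives the \textbf{fiber} $\ov M=\hL V$, a Sullivan algebra over the trivial group. We call $M$ \textbf{minimal} if the linear part $d_0:V\to V$ of the differential of $\ov M$ vanishes. A \textbf{Sullivan model} of a space $X$ over $BG$ is a quasi-isomorphism of $R$-algebras $\phi:M\to A(\wt X)$.
\end{definition}

For an $R$-algebra $B$, let $\Map(M,B)$ be the simplicial set whose $m$-simplices are the $R$-algebra morphisms $M\to B\otimes\Omega_m$. Its edges are called homotopies.

Put $\fg_{n-1}=(V^n)'$. The components $V\to\hL^kV$ of the differential of $\ov M$ dualize to $k$-ary brackets, which make $\fg$ an $L_\infty$-algebra over $\Qp$.

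\begin{definition}
The \textbf{realization} $\real M$ is the simplicial set whose $m$-simplices are the pairs $(e,f)$, where $e\in EG_m$ and $f:M\to\Omega_m$ is a CDGA morphism in $\Ind(\cV)$ extending $e^*:R\to\Omega_m$.
\end{definition}

The group $G$ acts freely on $\real M$. A morphism $\phi:M\to A(\wt X)$ gives an equivariant map $\varepsilon:\wt X\to\real M$, whose second component at a simplex $x$ is $x^*\phi$. Homotopic morphisms give homotopic maps.

With $n=n_s$, the map $\real{M_{s+1}}\to\real{M_s}$ is a pullback of the surjection
\[
d:V_s'\otimes\Omega^n_\bullet\longrightarrow V_s'\otimes Z^{n+1}\Omega_\bullet .
\]
So it is a principal fibration whose fiber $V_s'\otimes Z^n\Omega_\bullet$ is a $K(V_s',n)$, and it is bijective in simplicial degrees below $n$. Thus $\real M$ is a nilpotent rational Kan complex. Its fiber over the base vertex of the contractible complex $EG$ is $\real{\ov M}$.

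\begin{definition}
Let $\cN_G$ be the $\infty$-category of spaces $X$ over $BG$ for which $\wt X$ is connected, nilpotent and $p$-complete. We represent its objects by fibrations $X\to BG$.
\end{definition}

For $G=1$ these are the nilpotent $p$-complete spaces. Any connected space whose higher homotopy groups are $p$-complete modules lies in $\cN_G$ for $G=\pi_1(X)$. This covers all connected pro-$p$ spaces. It also covers connected $p$-complete spaces in the sense of Sullivan, of Bousfield--Kan or of Bousfield, since all of them are local for mod $p$ homology.

The next theorem contains Theorem \ref{intromain}. It is proved at the end of this section.

\begin{theorem}\label{main}
Let $G$ be a group and let $X\in\cN_G$.
\begin{enumerate}[leftmargin=0.3in]
\item $X$ has a Sullivan model $M$, unique up to homotopy equivalence. For every model, the equivariant map $\varepsilon:\wt X\to\real M$ is a rationalization of the underlying Kan complex of $\wt X$.
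\item For $n\geq2$, the map $\varepsilon$ induces $\Qp$-linear isomorphisms $\pi_n(\wt X)\otimes_{\Zp}\Qp\cong H_{n-1}(\fg)$. They carry Whitehead products to brackets, up to the usual sign. The rationalization of $\pi_1(\wt X)$ is $H_0(\fg)$ with the Campbell--Hausdorff product.
\item For a map $X\to Y$ in $\cN_G$, the map $\wt X\to\wt Y$ is a rational equivalence if and only if $A(\wt Y)\to A(\wt X)$ is a quasi-isomorphism. Such a map is called an \textbf{isogeny}.
\item Suppose that $\wt X$ is simply-connected. Then $X$ has a minimal Sullivan model if and only if the torsion subgroup of $\pi_n(X)$ has finite exponent for each $n\geq2$. In that case it has one with $V^n=\Hom(\pi_n(X),\Zp)[1/p]$ as a representation of $G$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{recover}
The $E_\infty$-algebra $S^*(X;\Zp)\otimes\Qp$ of \cite{HW} is the totalization of the cosimplicial algebra $C(X_\bullet)$. It is therefore modeled by the Thom--Sullivan algebra of $C(X_\bullet)$ \cite{HS}. That algebra contains $A(X)$, and both retract onto $N^*(X)$. So $A(X)$ is quasi-isomorphic to the CDGA used in \cite{HW}.

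If $G=1$ and $X$ is of finite type, the lattices in Lemma \ref{tower} can be taken of finite rank. The ordinary minimal model of $A(X)$ is then finite-dimensional in each degree, so it is a Sullivan model in our sense. In this case item (2) is \cite[Theorem 0.2]{HW}.
\end{remark}

\subsection{Principal Fibrations}\,

For a $p$-complete module $P$ and $n\geq1$, let $L(P,n)=N^n(\Delta^\bullet;P)$, and let $K(P,n)\subset L(P,n)$ consist of the cocycles. Write $\iota$ for the tautological $n$-cochain on these spaces.

In this subsection $P$ is a lattice, and $V=\Hom(P,\Zp)[1/p]$ is placed in degree $n$. A cochain in $N^m(Z;P)$ is regarded as a morphism $V\to N^m(Z)$. Conversely, every such morphism is $P$-valued after multiplication by a power of $p$.

\begin{lemma}\label{EM}
The CDGA morphism $(\hL V,0)\to A(K(P,n))$ given on $V$ by $w\iota$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
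We begin with a bound that is uniform in the rank. For a finite ordered set $J$, let $\Lambda_J$ be the free abelian group on the ordered monomials in variables $x_i$, $i\in J$, of degree $n$. If $n$ is odd, only square-free monomials are used. Cup products of the coordinates of $\iota$ give a chain map $u_J:\Lambda_J\to N^*(K(\ZZ^J,n);\ZZ)$.

\medskip
\textbf{Claim.} For each $j$ there is an integer $c_j\geq1$, independent of $J$, which kills $H^j$ of the cone of $u_J$.

\textit{Proof of the claim.} When $J$ is a point, $u_J=1\oplus v$. Here $v$ is a rational quasi-isomorphism between torsion-free complexes that live in degrees $\geq n$ and have finitely generated cohomology groups. By the K\"unneth theorem, the cone of a general $u_J$ is quasi-isomorphic to that of $(1\oplus v)^{\otimes J}$. The latter is a direct sum of copies of the cones of $v^{\otimes r}$, $r\geq1$. The cone of $v^{\otimes r}$ has finite cohomology groups and vanishes in degrees below $nr-1$. So only finitely many $r$ contribute to $H^j$, which proves the claim.
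\medskip

It follows that $c_jc_{j+1}$ kills $H^j$ of the cone of $u_J\otimes\ZZ/p^a$, for all $J$ and $a$.

Choose a basis of $P$ indexed by an ordered set $I$. Let $\Lambda^\circ$ be the $p$-completed sum of copies of $\Zp$ in setting (P), and their product in setting (D), indexed in each degree by the ordered monomials. It is a direct summand of $\bigoplus_k\Hom(P,\Zp)^{\hot k}$, and $\Lambda^\circ[1/p]\to\hL V$ is an isomorphism. Cup products define $u:\Lambda^\circ\to N^*(K(P,n);\Zp)$. We compute the cone of $u$ modulo $p^a$.

In setting (P) we have $P=\Zp^I$. A continuous cochain modulo $p^a$ factors through $K(\Zp^J,n)$ for some finite $J\subset I$, and $K(\ZZ^J,n)\to K(\Zp^J,n)$ is an isomorphism on cohomology modulo $p^a$. So $H^j$ of the cone is the colimit over $J$ of the groups bounded above.

In setting (D), $K(P,n)$ is the $p$-completion of $\bigcup_JK(\ZZ^J,n)$ and has the same cohomology modulo $p^a$. The cone is then quasi-isomorphic to the $\ZZ/p^a$-dual of a filtered colimit over $J$. Since this duality is exact, $H^j$ of the cone is the inverse limit of the groups bounded above.

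In both settings, $H^j$ of the cone modulo $p^a$ has an exponent bounded independently of $a$. By the Milnor exact sequence, each cohomology group of the cone of $u$ has finite exponent. Hence $u[1/p]$ is a quasi-isomorphism. Lemma \ref{derham}(2) identifies it, on cohomology, with the morphism in the statement.
\end{proof}

A cocycle $\kappa\in N^{n+1}(B;P)$ is the same as a map $B\to K(P,n+1)$. Let $B_\kappa\to B$ be the pullback of $\delta:L(P,n)\to K(P,n+1)$. On $B_\kappa$ we have $\delta\iota=\kappa$. Let $D(B)=A(B)\hot\hL V$, with differential given on $V$ by $w\kappa$.

\begin{lemma}\label{hirsch}
For every space $B$ and every cocycle $\kappa$, the $A(B)$-algebra morphism $D(B)\to A(B_\kappa)$ given on $V$ by $w\iota$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Both sides are functors on spaces over $K(P,n+1)$. Word length in $V$ filters $D(B)$, finitely in each degree. By Lemma \ref{derham}, the graded pieces are naturally homotopy equivalent to $N^*(B)\hot\hL^kV$.

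A pushout of spaces along an injection gives a short exact Mayer--Vietoris sequence for $N^*$. It is degreewise split by Lemma \ref{split}, so it remains exact after applying $\hot\hL^kV$. Hence $D$ has Mayer--Vietoris sequences. So does $B\mapsto A(B_\kappa)$, because $B\mapsto B_\kappa$ preserves such pushouts. If the lemma holds at the three initial corners of the square, it therefore holds for the pushout.

If $B$ is a set $S$, then $\kappa=0$ and $B_\kappa=S\times K(P,n)$. Followed by $\int$, our morphism is the tensor product of $C(S)$ with the quasi-isomorphism $\hL V\to N^*(K(P,n))$ of Lemma \ref{EM}. The latter is a chain homotopy equivalence by Lemma \ref{split}. So the lemma holds for $S$.

If $B=S\times\Delta^m$, then $\kappa$ is a coboundary and $B_\kappa\cong B\times K(P,n)$. Restriction to $S\times\{0\}$ is a quasi-isomorphism on both sides, so the lemma holds for $B$.

Suppose that the lemma is known in dimensions below $m$, and let $B$ have dimension $m$. Let $S\subset B_m$ be the set of degenerate simplices, which is closed in setting (P). The lemma holds for
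\[
T=(B_m\times\partial\Delta^m)\cup_{S\times\partial\Delta^m}(S\times\Delta^m).
\]
It then holds for $B$, which is obtained from its $(m-1)$-skeleton by attaching $B_m\times\Delta^m$ along $T$. Finally, for arbitrary $B$, restriction to the $m$-skeleton does not change the cohomology of either side in degrees below $m$.
\end{proof}

Now let $G$ act on $P$, let $Y$ be a space over $BG$, and let $\kappa\in N^{n+1}(\wt Y;P)$ be an equivariant cocycle. Put $Y_\kappa=(\wt Y)_\kappa/G$. This is a space over $BG$ with cover $(\wt Y)_\kappa$.

\begin{corollary}\label{extend}
Let $\phi:M\to A(\wt Y)$ be a Sullivan model. There are an equivariant cocycle $z:V\to M^{n+1}$ and an equivariant morphism $b:V\to A^n(\wt Y)$ with $\phi z=w\kappa+db$. For any such pair, give $M\hot\hL V$ the differential $d|_V=z$, and extend $\phi$ by $w\iota+b$ on $V$. The result is a Sullivan model of $Y_\kappa$.
\end{corollary}

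\begin{proof}
By Lemmas \ref{derham}, \ref{admlem} and \ref{sulladm}, $\phi$ is an equivariant chain homotopy equivalence. This gives $z$ and $b$. The extension factors through the morphism $M\hot\hL V\to D(\wt Y)$ given by $\phi$ and $v\mapsto v+b(v)$. That morphism is a quasi-isomorphism on the graded pieces for word length in $V$. Now apply Lemma \ref{hirsch}.
\end{proof}

\subsection{Lattice Towers}\,

\begin{definition}
A \textbf{lattice tower} is a space $Y=\varprojlim Y_s$, where $Y_0=BG$ and $Y_{s+1}=(Y_s)_{\kappa_s}$. Here $\kappa_s$ is an equivariant cocycle of degree $n_s+1$ with values in a $G$-lattice $P_s$, with $n_s\geq1$ and $n_s\to\infty$.
\end{definition}

Such a tower is eventually constant in each simplicial degree, and $Y\in\cN_G$.

\begin{lemma}\label{tower}
Every $X\in\cN_G$ admits a weak equivalence over $BG$ to a lattice tower.
\end{lemma}

\begin{proof}
Filter $\pi_1(\wt X)$ by its upper central series. For $n\geq2$, filter $\pi_n(\wt X)$ by successively taking invariants under $\pi_1(\wt X)$. These filtrations are finite and stable under $\pi_1(X)$, which acts on their quotients through $G$.

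The quotients are $p$-complete modules. In setting (P) this holds because all the subgroups are closed. In setting (D) it holds for $n\geq2$ because $p$-complete modules are closed under limits and cokernels. The center of a $p$-complete nilpotent group $\pi$ is $p$-complete, since it is the fundamental group of the identity component of $\Map(B\pi,B\pi)$. The quotient by the center is again $p$-complete, by the exact sequence for Ext-completion \cite[Chapter VI]{BK}.

We use up these quotients in order of increasing $n$, starting from the top of each filtration. Suppose that $X\to Y_s$ has been constructed, with $(n-1)$-connected homotopy fiber $F$, and let $\pi_n(F)\to Q$ be the next quotient. By the relative Hurewicz theorem, it defines a class in $H^{n+1}(Y_s,X;Q)$, with local coefficients. Represent this class by an equivariant cocycle $\kappa$ on $\wt Y_s$ and an equivariant cochain $c$ on $\wt X$ with $\delta c=\kappa|_{\wt X}$. The resulting lift $X\to(Y_s)_\kappa$ replaces $\pi_n(F)$ by its kernel in $Q$, and leaves the higher homotopy groups of $F$ unchanged.

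It remains to replace $Q$ by lattices. Choose an exact sequence $0\to P^1\to P^0\to Q\to0$ with $P^0,P^1$ $G$-lattices. For instance, take $P^0$ to be the free $p$-complete module on the underlying set of $Q$. The map $P^0\to Q$ has a set-theoretic section preserving $0$, which can be chosen continuous in setting (P). So $\kappa$ and $c$ lift to equivariant $P^0$-valued cochains $\hat\kappa$ and $\hat c$.

The cocycle $\delta\hat\kappa$ is $P^1$-valued. Let $Y_{s+1}=(Y_s)_{\delta\hat\kappa}$, with tautological $P^1$-valued cochain $\iota_1$. Let $Y_{s+2}=(Y_{s+1})_{\hat\kappa-\iota_1}$, formed with the lattice $P^0$. A simplex of $\wt Y_{s+2}$ amounts to a simplex of $\wt Y_s$ together with a $P^0$-valued $n$-cochain on it whose coboundary reduces to $\kappa$ in $Q$. Thus $\wt Y_{s+2}\to(\wt Y_s)_\kappa$ is a principal fibration with contractible fiber $L(P^1,n)$, and $\hat c$ lifts $X$ to $Y_{s+2}$. In the limit we obtain an isomorphism on all homotopy groups.
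\end{proof}

The next lemma goes in the other direction. Its point is that enlarging a lattice absorbs any denominator.

\begin{lemma}\label{realize}
Let $M$ be a Sullivan algebra over $G$, let $Z$ be any space over $BG$, and let $\psi:M\to A(\wt Z)$ be a morphism. There are a lattice tower $Y$ with $P_s[1/p]=V_s'$ and the same degrees $n_s$, a Sullivan model $\phi:M\to A(\wt Y)$, and a map $f:Z\to Y$ over $BG$ such that $f^*\phi$ is homotopic to $\psi$.
\end{lemma}

\begin{proof}
Suppose that we have $Y_s$, $\phi_s$, $f_s$, and a homotopy $H_s$ from $f_s^*\phi_s$ to $\psi|_{M_s}$. By Lemma \ref{maps}(1), $H_s$ extends to a homotopy from some $\psi'$ to $\psi|_{M_{s+1}}$, where $\psi'$ extends $f_s^*\phi_s$. Put
\[
z=d|_{V_s},\qquad \kappa=\textstyle\int\phi_sz,\qquad b=\sigma\phi_sz,\qquad \eta=\psi'|_{V_s}-f_s^*b,\qquad c=\int\eta .
\]
Then $\phi_sz=w\kappa+db$ and $d\eta=wf_s^*\kappa$. Hence $\delta c=f_s^*\kappa$.

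Start from any $G$-lattice $P$ defining $V_s$, and take $P_s=p^{-k}P$ with $k$ so large that both $\kappa$ and $c$ are $P_s$-valued. Let $Y_{s+1}=(Y_s)_\kappa$, with the model $\phi_{s+1}$ of Corollary \ref{extend}. The cochain $c$ lifts $f_s$ to $f_{s+1}:Z\to Y_{s+1}$.

The morphisms $\psi'$ and $f_{s+1}^*\phi_{s+1}$ agree on $M_s$, and on $V_s$ they differ by $\eta-wc$. This is closed and has integral zero, so it is exact. By Lemma \ref{maps}(1), the two morphisms are homotopic relative to $M_s$. Composing homotopies in the Kan fibration of that lemma gives $H_{s+1}$ extending $H_s$. Now pass to the limit.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}\,

\textbf{Item (1).} By Lemmas \ref{tower} and \ref{derham}(3), we may assume that $X$ is a lattice tower $Y$. Starting from $M_0=R$, Corollary \ref{extend} gives compatible models $M_s\to A(\wt Y_s)$. Everything stabilizes in each degree, so their union is a model $M$ of $Y$.

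The maps $\varepsilon$ send the principal fibration $\wt Y_{s+1}\to\wt Y_s$ to the principal fibration $\real{M_{s+1}}\to\real{M_s}$. The form $b$ vanishes at a vertex, so the map on fibers is
\[
w:K(P_s,n_s)\longrightarrow V_s'\otimes Z^{n_s}\Omega_\bullet .
\]
On $\pi_{n_s}$ this is the inclusion $P_s\subset P_s[1/p]$, which is a rationalization. For $s=0$, the map $\varepsilon$ is the identity of $EG$. By induction and the Serre spectral sequence, every $\wt Y_s\to\real{M_s}$ is a rational homology equivalence from a nilpotent space to a nilpotent rational space. So is the limit $\wt Y\to\real M$.

By Lemma \ref{maps}(2), any other model is homotopy equivalent to $M$, compatibly up to homotopy with the maps to $A(\wt X)$. The two realizations are then homotopy equivalent under $\wt X$.

\textbf{Item (2).} Item (1) and Theorem \ref{berg} give the group isomorphisms. We check linearity and products.

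Let $F$ be the fiber of $\wt X\to EG$, so that $\phi$ induces $\ov M\to A(F)$. A class $\alpha\in\pi_n(F)$ extends to a pointed map $S\to F$ from the $p$-completed $n$-sphere. On $\pi_n(S)=\Zp$ this map is $\lambda\mapsto\lambda\alpha$. Let $M_S\to A(S)$ be the ordinary minimal model. By Lemma \ref{maps}(2), $\ov M\to A(S)$ lifts to $M_S$ up to pointed homotopy. So $\pi_n(S)\to H_{n-1}(\fg)$ factors through $\pi_n\real{M_S}=\Qp$. The first factor is the evaluation of a generator of $H^n(S;\Zp)[1/p]$, and the second is dual to the linear part of $\ov M\to M_S$. Both are $\Zp$-linear, which proves linearity.

Next let $\alpha\in\fg_{m-1}$ and $\beta\in\fg_{n-1}$ be cycles, with $m,n\geq2$. They define a morphism $\ov M\to H=H^*(S^m\vee S^n;\Qp)$. Let $W$ be the ordinary minimal model of $H$, which is finite-dimensional in each degree and defined over $\QQ$. The map $W\to H$ is surjective with acyclic kernel. So the morphism lifts, one $V_s$ at a time, to $\theta:\ov M\to W$.

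The dual of the linear part of $\theta$ is a homomorphism from the homotopy Lie algebra of $W$ to $H_*(\fg)$. It sends the two generators to $[\alpha]$ and $[\beta]$. By Theorem \ref{berg}, it is also the map induced by $\real W\to\real{\ov M}$ on homotopy groups. For $W$, the Whitehead product of the two generators is their bracket up to the usual sign, by the classical theorem over $\QQ$ \cite[Theorem 5.4]{AA}. The same therefore holds for $[\alpha]$ and $[\beta]$.

\textbf{Item (3).} By Lemma \ref{maps}(2), the map is represented by a morphism $\theta:M_Y\to M_X$ of models. If $\theta$ is a quasi-isomorphism, it is a homotopy equivalence. Then $\real\theta$ is a homotopy equivalence, and $\wt X\to\wt Y$ is a rational equivalence by item (1).

Conversely, suppose that $\wt X\to\wt Y$ is a rational equivalence. Let $\theta_0:(V_Y,d_0)\to(V_X,d_0)$ be the linear part of $\theta$ on the fibers. By item (1) and Theorem \ref{berg}, its dual is a quasi-isomorphism. The dual complexes lie in the category $\cV$ of the other setting. By Lemma \ref{split} and duality, $\theta_0$ is a chain homotopy equivalence. So is each $\hL^k\theta_0$, being a natural summand of $\theta_0^{\hot k}$. The filtration by word length shows that $\ov M_Y\to\ov M_X$ is a quasi-isomorphism. By Lemma \ref{sulladm}, so is $\theta$.

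\textbf{Item (4).} Suppose that each torsion subgroup $T_n\subset\pi_n(X)$ has finite exponent. Then $T_n$ is the kernel of a power of $p$, so it is $p$-complete and $\pi_n(X)/T_n$ is a $G$-lattice. Build a tower as in Lemma \ref{tower}, using the layers $\pi_n(X)/T_n$ and $T_n$ without resolving them. A stage with layer $T_n$ is an isogeny, so by item (3) the model need not be changed there. A stage with layer $\pi_n(X)/T_n$ adjoins $V^n=\Hom(\pi_n(X),\Zp)[1/p]$. In the fiber, $dV^n$ lies in $\hL V^{<n}$ and has degree $n+1$, so it has no linear part.

Conversely, let $M$ be a minimal model. Then $V^1=0$ by item (2), and $\ov M$ is a Sullivan algebra for the decomposition $V_s=V^{s+2}$. Apply Lemma \ref{realize}, with trivial group, to $\ov M\to A(F)$. We get a map $F\to Y$ in which each $\pi_n(Y)$ is a lattice. Both spaces have rationalization $\real{\ov M}$, compatibly with this map. Hence the kernel of $\pi_n(F)\to\pi_n(Y)$ is exactly $T_n$. So $T_n$ is a $p$-complete torsion module, and it has finite exponent by Theorem \ref{bhatt}. \qed

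\section{Applications}\label{s2}

We first show that Sullivan algebras classify spaces up to isogeny. We then determine how far ordinary minimal models can go, and apply Theorem \ref{main} to schemes.

\subsection{Classification up to Isogeny}\,

The Kan complexes $\Map(M,M')$ make Sullivan algebras over $G$ into an $\infty$-category $\mathrm{Sull}_G$. For a Sullivan algebra $M$, put $\Phi_M(Z)=\Map(M,A(\wt Z))$. By Lemma \ref{maps}(3), this is a presheaf on the $\infty$-category of all spaces over $BG$. For $X\in\cN_G$, the functor $M\mapsto\Phi_M(X)$ is represented by any Sullivan model $M_X$. This defines a functor $\cN_G\to\mathrm{Sull}_G^{\mathrm{op}}$, which inverts exactly the isogenies by Theorem \ref{main}(3).

\begin{theorem}\label{equiv}
The functor $X\mapsto M_X$ induces an equivalence of $\infty$-categories
\[
\cN_G[\mathrm{isogenies}^{-1}]\simeq\mathrm{Sull}_G^{\mathrm{op}}.
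\]
The same holds if one restricts to spaces with $\wt X$ simply-connected and to algebras with $V^1=0$. Two spaces $X,Y\in\cN_G$ have equivalent models if and only if there are isogenies $X\to Y'\leftarrow Y$.
\end{theorem}

\begin{proof}
Lemma \ref{realize} with $Z=\emptyset$ gives essential surjectivity. With $Z=X\sqcup Y$ it gives the last assertion.

Fix $Y\in\cN_G$ with a model $\phi:M\to A(\wt Y)$. Let $\cB$ be the $\infty$-category of pairs $(Z,\psi)$, where $Z$ is a space over $BG$ and $\psi\in\Phi_M(Z)$. Since $\Phi_M$ takes finite colimits to limits, $\cB$ has finite colimits. Let $\cB_1\subset\cB$ be the full subcategory where $Z\in\cN_G$. Let $\cB_0\subset\cB_1$ be the full subcategory where $\psi$ is moreover a quasi-isomorphism.

Lemma \ref{realize} says that every object of $\cB$ maps to an object of $\cB_0$. It follows that $(\cB_0)_{b/}$ is filtered for every $b\in\cB$: a finite diagram in it has a colimit in $\cB_{b/}$, and this colimit maps to an object of $\cB_0$. Taking $b$ initial shows that $\cB_0$ is filtered. By the cofinality criterion \cite[Theorem 4.1.3.1]{Lu}, $\cB_0$ is cofinal in $\cB_1$.

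Let $h$ be the Yoneda embedding of $\cN_G$, with presheaves valued in a larger universe. Then
\[
\Phi_M|_{\cN_G}\simeq\colim_{(Z,\psi)\in\cB_1}h_Z\simeq\colim_{(Y',\phi')\in(\cB_0)_{(Y,\phi)/}}h_{Y'} .
\]
Every map $Y\to Y'$ in the last diagram is an isogeny. Thus $h_Y\to\Phi_M$ is a filtered colimit of maps induced by isogenies, while $\Phi_M$ itself inverts isogenies. So $\Phi_M$ is the reflection of $h_Y$ into the presheaves that invert isogenies. That reflection is the presheaf represented by $Y$ on $\cN_G[\mathrm{isogenies}^{-1}]$. The space of maps from $X$ to $Y$ in the localization is therefore $\Phi_M(X)\simeq\Map(M,M_X)$. This proves full faithfulness.

If $\wt X$ is simply-connected, Lemma \ref{tower} gives a model with $V^1=0$. If $V^1=0$, Lemma \ref{realize} gives a tower with simply-connected cover. So the same proof applies to these subcategories.
\end{proof}

\subsection{The Limits of Ordinary Minimal Models}\,

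In this subsection $G=1$. Let $X$ be simply-connected and $p$-complete, and let $W$ be an ordinary minimal model of the ordinary CDGA underlying $A(X)$. Restriction to spheres gives a map from $\pi_n(X)\otimes\Qp$ to the full linear dual $I^n(W)^\vee$ of the indecomposables. If $M$ is a Sullivan model of $X$, this map is induced by the linear part of a lift $W\to M$.

\begin{proposition}\label{range}
The maps $\pi_n(X)\otimes\Qp\to I^n(W)^\vee$ are bijective for all $n$ if and only if all the $\pi_n(X)\otimes\Qp$ are finite-dimensional.
\end{proposition}

\begin{proof}
If $\pi_n(X)\otimes\Qp$ is finite-dimensional, then $\pi_n(X)$ has a finitely generated submodule with torsion quotient. By Theorem \ref{bhatt}, its torsion has finite exponent. When this holds for all $n$, the model in Theorem \ref{main}(4) is an ordinary minimal model, and Theorem \ref{main}(2) applies.

Otherwise, let $n$ be the least degree of infinite dimension. Construct $M$ as in Theorem \ref{main}(4) below degree $n$, and by Lemma \ref{tower} from then on. Then $\Lambda V^{<n}$ is the $(n-1)$-st stage of $W$. Since $V^1=0$, we get
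\[
I^n(W)\cong H^n(M/\Lambda V^{<n})=K,\qquad K:=\ker(d_0:V^n\to V^{n+1})\in\cV .
\]
The map in question restricts continuous functionals from $V^n$ to $K$. If $K$ is finite-dimensional, it is not injective. If $K$ is infinite-dimensional, some nonzero functional on $K$ vanishes on a topological basis. Such a functional is not continuous, so the map is not surjective.
\end{proof}

\begin{example}[The topology is needed]\label{extop}
In setting (D), let $X_1$ and $X_2$ be the $p$-completions of
\[
\bigvee_{k\geq1}(S^2\cup_{p^k}e^3)\qquad\text{and}\qquad\bigvee_{k\geq1}S^3 .
\]
Their reduced $\Zp$-cohomology is concentrated in degree $3$, where it is $\prod_k\ZZ/p^k$ and $\prod_k\Zp$, respectively. After inverting $p$, both have dimension $2^{\aleph_0}$. Indeed, the indicator functions of an almost disjoint family of infinite sets of indices are linearly independent in each.

An ordinary CDGA with reduced cohomology only in degree $3$ is formal, as one sees by dividing its minimal model by all elements of degree greater than $3$. So $A(X_1)$ and $A(X_2)$ are quasi-isomorphic as ordinary CDGA's. However, $\pi_2(X_2)=0$, whereas $\pi_2(X_1)$ surjects onto every $\ZZ/p^k$. By Theorem \ref{bhatt}, $\pi_2(X_1)\otimes\Qp\neq0$. \qed
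\end{example}

\begin{example}[The cover is needed]\label{excover}
Let $X$ be the $p$-completion of $S^1\cup_pe^2$. Then $\Qp\to A(X)$ is a quasi-isomorphism, so $X$ and a point have the same model over the trivial group. But the universal cover of $X$ is a completed wedge of $p-1$ two-spheres, so $\pi_2(X)\otimes\Qp\cong\Qp^{p-1}$. All the homotopy groups here are finitely generated. \qed
\end{example}

\subsection{\'Etale Homotopy Groups}\,

Let $S$ be a connected noetherian scheme with a geometric point, and let $p$ be any prime. Let $X$ be the profinite completion of the \'etale homotopy type of $S$, and let $G=\pi_1(X)$ be the \'etale fundamental group. The cohomology of $A(\wt X)$ is that of the completed cochain complex
\[
\Big(R\varprojlim_a\,\varinjlim_{S'}R\Gamma_{\text{\'et}}(S';\ZZ/p^a)\Big)[1/p],
\]
where $S'$ runs over the pointed connected finite Galois covers of $S$.

\begin{corollary}\label{etale}
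The algebra $A(\wt X)$ has a Sullivan model over $G$. For any such model,
\[
\pi_n(X)\otimes_{\widehat\ZZ}\Qp\cong H_{n-1}(\fg)\qquad(n\geq2),
\]
compatibly with Whitehead products and with the action of $G$ on $H_{n-1}(\fg)\cong\pi_n\real M$.
\end{corollary}

\begin{proof}
Write $X$ as a pro-system of connected $\pi$-finite spaces. A simply-connected $\pi$-finite space is canonically the product of its completions at all primes. Projecting each universal cover to its $p$-factor gives a map $X\to X'$ over $BG$ with $X'\in\cN_G$. For $n\geq2$, the group $\pi_n(X')$ is the pro-$p$ part of $\pi_n(X)$. The map $\wt X\to\wt X'$ is an isomorphism on mod $p$ cohomology, so $A(\wt X')\to A(\wt X)$ is a quasi-isomorphism. Apply Lemma \ref{maps}(2) and Theorem \ref{main} to $X'$.
\end{proof}

\appendix

\section{Linear Algebra of Lattices}\label{aA}

A lattice is the $p$-adic completion of a free abelian group in setting (D), and a product of copies of $\Zp$ in setting (P). Lattices are projective among $p$-complete modules. The functor $\Hom(-,\Zp)$ is a duality between the lattices of the two settings. Thus $V\mapsto V'$ is an anti-equivalence between the two categories $\cV$.

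An object of $\cV$ with topological basis $I$ consists of the families in $\Qp^I$ that tend to zero in setting (P), and of the bounded families in setting (D). So $\cV$ is the category of Banach spaces in the first case, and of their duals with weak-$*$ continuous maps in the second.

The completed tensor product of objects with bases $I$ and $J$ has basis $I\times J$. A morphism out of it is determined by its values on elementary tensors. For sets $S,T$ and $V=\Hom(P,\Zp)[1/p]$, we have
\[
C(S\times T)=C(S)\hot C(T),\qquad \Hom(V,C(S))=\Map(S,P)[1/p].
\]
For a graded object $V$ in positive degrees, $\hL^kV$ is the image of the graded symmetrizer on $V^{\hot k}$. The sum $\hL V=\bigoplus_k\hL^kV$ is finite in each degree, and is the free graded commutative algebra on $V$.

\begin{theorem}[{\cite[Lemma 0.2]{Bh}}]\label{bhatt}
A $p$-complete module which is a torsion group is killed by a power of $p$.
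\end{theorem}

\begin{lemma}\label{split}
The categories $\cV$ and $\cV_G$ have kernels, computed on underlying vector spaces. Every surjective morphism in $\cV$ has a section. Every acyclic complex in $\cV$ is contractible.
\end{lemma}

\begin{proof}
Up to a power of $p$, a morphism comes from a map $f$ between lattices of the other setting. The kernel of $f$ is a lattice. If $f[1/p]$ is surjective, some $p^k$ kills the cokernel of $f$, by Theorem \ref{bhatt}. Projectivity then gives $g$ with $fg=p^k$. For the last assertion, split each differential onto the cocycles.
\end{proof}

An object $C(G)\hot U$ with $U\in\cV$ is called \emph{cofree}. It satisfies $\Hom_G(-,C(G)\hot U)=\Hom(-,U)$. The tensor product of a cofree object with any object of $\cV_G$ is cofree, by the usual untwisting of the diagonal action.

\begin{definition}\label{adm}
A complex in $\Ind(\cV_G)$ is \textbf{admissible} if it is chain homotopy equivalent to a bounded below complex of retracts of cofree objects.
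\end{definition}

\begin{lemma}\label{admlem}
A quasi-isomorphism between admissible complexes is a chain homotopy equivalence in $\Ind(\cV_G)$.
\end{lemma}

\begin{proof}
Its cone is homotopy equivalent to a bounded below acyclic complex $J$ of retracts of cofree objects. By Lemma \ref{split}, $J$ is contractible in $\cV$. Hence $\Hom_G(J,J^n)$ is acyclic for every $n$. An equivariant contraction can now be built one degree at a time, starting from the bottom.
\end{proof}

\section{Homotopy Theory of Sullivan Algebras}\label{aB}

The arguments of this appendix adapt those of \cite{BG}.

\begin{lemma}\label{sulladm}
Every Sullivan algebra $M$ is admissible, and $M\to\ov M$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Grade $\hL V$ by the numbers of factors from $V_0,V_1,\dots$. Order these multidegrees lexicographically, comparing the largest index first. Only finitely many of them occur in a bounded range of degrees. The differential of $M$ is $d_R\otimes1$ plus an operator that strictly lowers the multidegree.

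Lemma \ref{derham} contracts $(M,d_R\otimes1)$ onto $N^*(EG)\hot\hL V$, whose terms are retracts of cofree objects. The homological perturbation lemma applies, since its series are finite in each degree. This gives admissibility.

The evaluation $R\to\Qp$ is a chain homotopy equivalence in $\Ind(\cV)$. So $M\to\ov M$ is a quasi-isomorphism on the graded pieces for the multidegree, and hence a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{maps}
Let $M$ be a Sullivan algebra and let $B$ be an $R$-algebra.
\begin{enumerate}[leftmargin=0.3in]
\item The map $\Map(M_{s+1},B)\to\Map(M_s,B)$ is a Kan fibration. Two morphisms that agree on $M_s$ and differ on $V_s$ by a coboundary lie in the same component of a fiber.
\item A quasi-isomorphism $B\to B'$ of admissible $R$-algebras induces a weak equivalence $\Map(M,B)\to\Map(M,B')$. For $G=1$, the same holds for augmented algebras and pointed homotopies. In particular, a quasi-isomorphism of Sullivan algebras is a homotopy equivalence.
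\item The functor $Z\mapsto\Map(M,A(\wt Z))$ on spaces over $BG$ preserves weak equivalences, and takes finite homotopy colimits to homotopy limits.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Item (1).} Put $n=n_s$, and let $C$ be the complex of vector spaces $C^j=\Hom_G(V_s,B^j)$. The map in question is a pullback of
\[
d:(C\otimes\Omega_\bullet)^n\longrightarrow Z^{n+1}(C\otimes\Omega_\bullet).
\]
The cokernel of $d$ is the constant simplicial group $H^{n+1}(C)$, so $d$ is a Kan fibration. Its source is contractible. Integration identifies $Z^j(C\otimes\Omega_\bullet)$, up to natural weak equivalence, with the Dold--Kan space of $C[j]$, whose $\pi_i$ is $H^{j-i}(C)$. Each nonempty fiber is a torsor under $Z^n(C\otimes\Omega_\bullet)$, whose set of components is $H^n(C)$.

\textbf{Item (2).} By Lemma \ref{admlem}, $B\to B'$ induces a quasi-isomorphism on each complex $C$. The pullback in item (1) is a homotopy pullback, natural in $B$. Induct on $s$ and take the limit of the tower of fibrations. For the pointed version, define $C$ using the augmentation ideal of $B$. The last assertion follows from Lemma \ref{sulladm} and the Yoneda lemma.

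\textbf{Item (3).} Invariance follows from item (2) and Lemma \ref{derham}(3). The empty space goes to a point. A pushout along an injection gives a square of algebras $A(\wt Z)$ whose total complex is acyclic and admissible, hence contractible. So the corresponding square of complexes $C$ is homotopy cartesian, and so is the square of Dold--Kan spaces. Induct on $s$ as before.
\end{proof}

Finally, we record the computation of the homotopy groups of a realization. Let $\omega_n=n!\,dt_1\cdots dt_n\in\Omega_n$.

\begin{theorem}[Berglund {\cite[Theorem 1.1]{Be}}]\label{berg}
Sending a cycle $\alpha\in\fg_{n-1}$ to the $n$-simplex $\alpha\otimes\omega_n$ gives a group isomorphism $H_{n-1}(\fg)\to\pi_n\real{\ov M}$ for every $n\geq1$. Here $H_0(\fg)$ has the Campbell--Hausdorff product. These isomorphisms are natural for morphisms of Sullivan algebras.
\end{theorem}

\begin{proof}
Berglund proves this for the nerve $\mathrm{MC}(\mathfrak h\otimes\Omega_\bullet)$ of any nilpotent $L_\infty$-algebra $\mathfrak h$ in characteristic zero, with no assumption on dimensions. Since $\Hom(V^j,\Omega_m^j)=(V^j)'\otimes\Omega_m^j$, the complex $\real{\ov M_s}$ is the nerve of the $L_\infty$-algebra dual to $\ov M_s$. That algebra is nilpotent, because it is a finite iterated central extension and its brackets have bounded arity for degree reasons. Both sides stabilize as $s\to\infty$. Naturality holds because $\omega_n^2=0$, so that composing $\alpha\otimes\omega_n$ with a morphism involves only its linear part.
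\end{proof}

\end{document}
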